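# The crux complex as an image: a short proof of the decomposition of the first Vassiliev derivative of Khovanov homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshida showed that the Khovanov complex of a link diagram with one double point is homotopy equivalent to the mapping cone of an endomorphism of a smaller complex, the crux complex. We give a short proof, in Bar-Natan's category over any commutative ring. The crux complex turns out to be the image of the genus-one morphism rotated through a right angle. The decomposition then comes from a single Gaussian elimination.

## Introduction

In this paper, we reprove Yoshida's decomposition [Y] of the first Vassiliev derivative of Khovanov homology. The goal is to derive it from one instance of the 4Tu relation and one cancellation.

A link invariant extends to singular links by the rule $v(G)=v(G_+)-v(G_-)$, where $G_\pm$ are the two resolutions of a double point of $G$ into a crossing [BL]. Ito and Yoshida [IY] lifted this rule to Khovanov homology [K], in the cobordism form of Bar-Natan [BN1]. They constructed the *genus-one morphism* $\widehat\Phi:[\![G_-]\!]\to[\![G_+]\!]$ and took its mapping cone as $[\![G]\!]$. For diagrams with one double point, this cone is the *first Vassiliev derivative*. Yoshida attached to such a diagram the *crux complex* $[\![G]\!]_{\mathsf{crx}}$, which retains only some of the smoothings and has a twisted differential. He proved the following, which is Main Theorem 1 of [Y] in its full form.

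**Main Theorem** (Theorem 3.2). *Let $G$ be a link diagram with exactly one double point. There are a chain map $\Xi:[\![G]\!]_{\mathsf{crx}}[2]\to[\![G]\!]_{\mathsf{crx}}[-2]$, homogeneous of Euler degree $2$, and a chain homotopy equivalence*
$$[\![G]\!]\simeq\operatorname{Cone}(\Xi).$$

The proof in [Y], which is the only one we know of, has two parts. The first develops twisted module and comodule structures, checks that the crux complex is a complex, and uses auxiliary diagrams to place it at both ends of a six-term exact sequence. The second treats double complexes with contractible rows, by constructing three chain maps and two homotopies from a recursion.

We replace each part by one observation.

1. The formula for the genus-one morphism also makes sense on the *unoriented* smoothing of the double point, and there its image is the crux complex. Since the formula is local, it commutes with the differential. This gives all the compatibilities of the twisted differential at once.
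2. After cancelling the horizontal isomorphisms in $[\![G]\!]$, two copies of the crux complex remain, three columns apart. Counting columns leaves only one possible correction to the differential, and that correction is $\Xi$.

The other ingredients are known. The splittings in Lemma 2.1 come from Bar-Natan's proof of invariance under the first Reidemeister move [BN1]; see also Naot [N]. Yoshida applies them to the same rows as we do, and the maps $\iota$ and $\pi$ below are his, as is $\Xi$ up to signs. Gaussian elimination is taken from [BN2], and the series it produces is the usual one of homological perturbation theory. Cooper and Krushkal [CK] use similar simultaneous cancellations, and the complex of a double point has the shape of Hogancamp's $Q_2$ [H]. From [Y] we assume only definitions.

The paper is organized as follows. Section 1 gives the definitions, and Section 2 contains two elementary lemmas. The Main Theorem is proved in Section 3. For completeness, Section 4 derives the other two main results of [Y], on twist knots and on reducible crossings, following Yoshida's plan.

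## 1. Khovanov complexes of singular links

In this section, we recall the objects in the Main Theorem from [BN1, IY, Y].

### 1.1. The category of cobordisms

Fix a commutative ring $k$. The objects of Bar-Natan's category $\mathcal{C}ob$ are formal finite direct sums of closed oriented $1$-manifolds. Its morphisms are matrices of $k$-linear combinations of oriented cobordisms, taken up to diffeomorphism and modulo three relations:

- **(S)** a sphere component equals $0$;
- **(T)** a torus component equals $2$;
- **(4Tu)** $\Sigma_{12}+\Sigma_{34}=\Sigma_{13}+\Sigma_{24}$, where four disjoint disks are chosen on a cobordism $\Sigma$, and $\Sigma_{ij}$ is obtained by joining the $i$-th and $j$-th by a tube.

The *Euler degree* of a cobordism is its Euler characteristic. A connected cobordism is determined by its boundary and genus, so we may identify $1$-manifolds along any bijection of their components. We write $\otimes$ for disjoint union.

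For complexes, $X[r]^n=X^{n-r}$, with differential $(-1)^rd_X$. The cone of $f:X\to Y$ has terms $Y^n\oplus X^{n+1}$ and differential $\left(\begin{smallmatrix}d_Y&f\\0&-d_X\end{smallmatrix}\right)$.

**Notation.** Let $W$ be a closed $1$-manifold with a marked component. We use the cobordisms
$$\eta,\Delta:W\to W\otimes S^1,\qquad \varepsilon,\mu:W\otimes S^1\to W.$$
The cup $\eta$ creates the extra circle and the cap $\varepsilon$ removes it. The saddle $\Delta$ splits it off the marked component, and $\mu$ merges it into that component. Thus $\omega:=\mu\Delta$ is a handle on the marked component. The *twisted saddles* are
$$\widetilde\mu:=\mu-\omega\varepsilon,\qquad \widetilde\Delta:=\Delta-\eta\omega .$$

### 1.2. The complex of a double point

Let $G$ be an oriented link diagram with one double point, drawn with both strands pointing upward. The double point has an oriented smoothing $\mathsf V$, with a left and a right arc, and an unoriented smoothing $\mathsf H$, with an upper and a lower arc. In [Y], $G$ may also contain *wide edges*. These are places where an unoriented smoothing has already been made, and they do not affect anything below.

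A *state* $\alpha$ assigns to each crossing either $0$, for the oriented smoothing, or the sign $\pm1$ of the crossing, for the unoriented one. Let $|\alpha|$ be the sum of these values. Smoothing the crossings by $\alpha$ and the double point by $\mathsf V$ or $\mathsf H$ gives closed $1$-manifolds $V_\alpha$ and $H_\alpha$, oriented by a fixed checkerboard coloring. Put
$$V=\bigoplus_\alpha V_\alpha,\qquad H=\bigoplus_\alpha H_\alpha,$$
with $\alpha$ in degree $|\alpha|$. Both carry Khovanov's differential $d$, the sum of the saddles at the crossings, with the same signs in both.

Let $\delta_-:H\to V$ and $\delta_+:V\to H$ be the saddles at the double point. Fix one of the two arcs of $\mathsf V$ and set
$$\Phi:=\delta_-\delta_+-(\text{a handle on that arc}):V\to V .$$
Our arguments work for either choice of arc. These three maps commute with $d$, because they are supported in a disk containing no crossing.

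**Definition 1.1.** The complex $[\![G]\!]$ is the total complex of
$$H\xrightarrow{\ -\delta_-\ }V\xrightarrow{\ \Phi\ }V\xrightarrow{\ -\delta_+\ }H ,\tag{1.1}$$
with the terms in *columns* $-2,-1,0,1$. Its differential is $\partial+d'$, where $\partial$ is the sum of the displayed arrows and $d'=(-1)^pd$ on column $p$.

The last two columns form $[\![G_+]\!]$ and the first two form $[\![G_-]\!][-1]$. Hence $[\![G]\!]=\operatorname{Cone}(\widehat\Phi)$, where $\widehat\Phi$ is induced by $\Phi$.

### 1.3. The crux complex

In any state, the four ends of the double point are joined outside its disk by two disjoint arcs. Planarity leaves two cases.

- The upper ends are joined to each other. Then $\alpha$ is a *crux state*, and the arc joining them is the *twisted arc*. We write $H_\alpha=V_\alpha\otimes S^1$, where $S^1$ is the upper circle. Then $\delta_-=\mu$ and $\delta_+=\Delta$.
- Each upper end is joined to the lower end on its own side. We write $V_\alpha=H_\alpha\otimes S^1$, where $S^1$ is the circle through the arc of $\mathsf V$ that does not receive the handle. Then $\delta_-=\Delta$ and $\delta_+=\mu$.

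In both cases, the marked component is the one passing through the disk.

A saddle between two crux states either misses the twisted arc, merges a circle into it, or splits a circle off it. Indeed, the only other possibility is that it joins the twisted arc to the lower outside arc, and then the new state is not crux.

**Definition 1.2.** The *crux complex* is $C=[\![G]\!]_{\mathsf{crx}}:=\bigoplus_{\alpha\text{ crux}}V_\alpha$. Its differential $d_C$ is the signed sum of the saddles between crux states, modified as follows. A saddle that misses the twisted arc is unchanged. One that merges a circle into the twisted arc becomes $\widetilde\mu$. One that splits a circle off it becomes $\widetilde\Delta$.

We give $d_C$ the same signs as $d$. The convention of [Y] differs by a sign at each positive crossing, which is absorbed by multiplying $V_\alpha$ by $(-1)^{\#\alpha^{-1}(1)}$. The identity $d_C^2=0$ is not assumed; it will follow from Proposition 3.1.

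## 2. Splitting and cancellation

We prepare one lemma on cobordisms and one on complexes.

### 2.1. Two splittings of a circle

**Lemma 2.1.** *The maps $(\eta\ \ \widetilde\Delta)$ and $(\eta\ \ \Delta)$ are isomorphisms $W\oplus W\to W\otimes S^1$, with inverses $\binom{\mu}{\varepsilon}$ and $\binom{\widetilde\mu}{\varepsilon}$ respectively. Moreover,*
$$\Delta\mu-\omega\otimes\mathrm{id}=\widetilde\Delta\widetilde\mu .\tag{2.1}$$

*Proof.* Apply (4Tu) to $\eta\varepsilon$, with disks $1$ and $2$ on the marked sheet, disk $3$ on the cap, and disk $4$ on the cup. This gives $\eta\omega\varepsilon+\mathrm{id}=\eta\mu+\Delta\varepsilon$, that is,
$$\mathrm{id}=\eta\mu+\widetilde\Delta\varepsilon=\eta\widetilde\mu+\Delta\varepsilon .$$
The composites in the opposite order are identity matrices, because $\mu\eta=\varepsilon\Delta=\mathrm{id}$, $\mu\Delta=\omega$ and $\varepsilon\eta=0$.

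Composing the last displayed identity with $\omega\otimes\mathrm{id}$ gives $\omega\otimes\mathrm{id}=\eta\omega\widetilde\mu+\Delta\omega\varepsilon$. Hence $\Delta\mu-\omega\otimes\mathrm{id}=\Delta\widetilde\mu-\eta\omega\widetilde\mu=\widetilde\Delta\widetilde\mu$. ∎

We call these isomorphisms the *first* and the *second splitting*. In the first, $\widetilde\Delta=\binom01$ and $\mu=(1\ \ 0)$. In the second, $\Delta=\binom01$ and $\widetilde\mu=(1\ \ 0)$.

### 2.2. Gaussian elimination

The next lemma is [BN2, Lemma 4.2], applied in all degrees at once. We write $i$ and $p$ for the inclusions and projections of summands.

**Lemma 2.2.** *Let $(X,\mathbf d)$ be a complex in an additive category, with $X=R\oplus B\oplus B'$ as a graded object. Suppose that $\phi=p_{B'}\mathbf d\,i_B$ is invertible, and put $h=i_B\phi^{-1}p_{B'}$. Then $f=p_R(\mathrm{id}-\mathbf dh)$ is a homotopy equivalence from $X$ to the complex $R$ with differential $p_R(\mathbf d-\mathbf dh\mathbf d)i_R$.*

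*Proof.* Since $\phi$ is invertible, we also have $X=R\oplus B\oplus\mathbf dB$. The map $f$ is the projection along the subcomplex $B\oplus\mathbf dB$, and the stated differential is the one induced on the quotient. The chain map $e=\mathrm{id}-\mathbf dh-h\mathbf d$ kills this subcomplex and satisfies $fe=f$. So $e=gf$ for a chain map $g$ with $fg=\mathrm{id}$, and $gf=e$ is homotopic to the identity. ∎

## 3. The first Vassiliev derivative

In this section, we first identify the crux complex and then prove the Main Theorem.

### 3.1. The crux complex as an image

Rotate the definition of $\Phi$ through a right angle:
$$\Psi:=\delta_+\delta_--(\text{a handle on the lower arc}):H\to H .$$
Like $\Phi$, this map commutes with $d$.

Define graded maps $\iota,\eta:C\to H$ and $\pi,\varepsilon:H\to C$ to be $\widetilde\Delta,\eta$ and $\widetilde\mu,\varepsilon$ on crux states, and zero on the other states. By Lemma 2.1, $\varepsilon\iota=\pi\eta=\mathrm{id}_C$.

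**Proposition 3.1.** *We have $\Psi=\iota\pi$ and*
$$d_C=\pi d\eta=\varepsilon d\iota .$$

*Proof.* On a crux state, $\Psi=\iota\pi$ is (2.1). On any other state, the upper and lower arcs lie on one circle. Both terms of $\Psi$ are then a handle on that circle, so $\Psi=0$.

It follows that $d\iota\pi=\iota\pi d$. Composing with $\varepsilon$ on the left and $\eta$ on the right gives $\varepsilon d\iota=\pi d\eta$.

To compute this map, let $s:H_\alpha\to H_\beta$ be a saddle between crux states.

- If $s$ misses the upper circle, then $s=s'\otimes\mathrm{id}$, where $s':V_\alpha\to V_\beta$ is the corresponding saddle. So $\pi s\eta=\pi\eta s'=s'$.
- If $s$ merges a circle into the upper circle, then $s\eta$ is the identity cobordism that takes this circle to the upper circle. So $\pi s\eta=\widetilde\mu$.
- If $s$ splits a circle off the upper circle, then $\varepsilon s$ is the identity cobordism that takes the upper circle to the new one. So $\varepsilon s\iota=\widetilde\Delta$.

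These are the three rules of Definition 1.2. ∎

In particular, $d\iota=\iota d_C$ and $\pi d=d_C\pi$. Since $\iota$ is a degreewise split monomorphism, $d_C^2=0$. Thus $C$ is a complex, and it is the image of $\Psi$.

### 3.2. The mapping cone

**Theorem 3.2.** *There are a chain map $\Xi:C[2]\to C[-2]$, homogeneous of Euler degree $2$, and a chain homotopy equivalence $[\![G]\!]\to\operatorname{Cone}(\Xi)$. The component of this equivalence in $C[1]$ is $\pi$ on column $1$ and zero on the other columns.*

*Proof.* We write out the row (1.1) in each state.

In a crux state, put $W=V_\alpha$. Here $\Phi=0$, since both of its terms are a handle on the same circle. Using the first splitting in column $-2$ and the second in column $1$, the row is
$$W\oplus W\xrightarrow{\ -(1\ \ 0)\ }W\xrightarrow{\ 0\ }W\xrightarrow{\ -\binom01\ }W\oplus W .$$

In any other state, put $W=H_\alpha$. Here $\Phi=\widetilde\Delta\widetilde\mu$ by (2.1). Using the second splitting in column $-1$ and the first in column $0$, the row is
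$$W\xrightarrow{\ -\binom01\ }W\oplus W\xrightarrow{\ \left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)\ }W\oplus W\xrightarrow{\ -(1\ \ 0)\ }W .$$

Let $B$ be the sum of the sources of the entries $\pm1$, and $B'$ the sum of their targets. The remaining summands, whose sum we call $R$, form two copies of $C$:

- one in column $-2$, with inclusion $\iota$ and projection $\varepsilon$;
- one in column $1$, with inclusion $\eta$ and projection $\pi$.

The only nonzero block of $\partial$ is an isomorphism $B\to B'$. Let $\theta$ be its inverse, extended by zero on $R\oplus B$.

The block $\phi:B\to B'$ of $\partial+d'$ satisfies $\theta\phi=\mathrm{id}+\theta d'$ on $B$. The map $\theta d'$ lowers the column by one, so it is nilpotent. Hence $\phi$ is invertible, and Lemma 2.2 applies with $h=\sum_{j\ge0}(-\theta d')^j\theta$. It shows that $[\![G]\!]$ is homotopy equivalent to $R$ with differential
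$$\sum_{j\ge0}p_R\,d'(-\theta d')^j\,i_R .$$

The $j$-th term lowers the column by $j$, and $R$ lies in columns $-2$ and $1$. So only $j=0$ and $j=3$ contribute. By Proposition 3.1, the term $j=0$ is $\varepsilon d\iota=d_C$ in column $-2$ and $-\pi d\eta=-d_C$ in column $1$. In the term $j=3$, the four column signs multiply to $1$, so this term is
$$\Xi:=-\,\varepsilon\,d\,\theta\,d\,\theta\,d\,\theta\,d\,\eta .\tag{3.1}$$
Therefore $R^n=C^{n+2}\oplus C^{n-1}$, with differential
$$\begin{pmatrix}d_C&\Xi\\0&-d_C\end{pmatrix}.$$
This matrix squares to zero, so $\Xi$ is a chain map $C[2]\to C[-2]$, and $R=\operatorname{Cone}(\Xi)$.

The two rows show that each outer $\theta$ in (3.1) is, up to sign, a cup or a cap in every state. The middle one is $\eta\varepsilon$ or zero. So each nonzero term of $\Xi$ is composed of six disks and four saddles, and has Euler degree $6-4=2$.

Finally, the equivalence is $p_R-p_Rd'h$, and $d'h$ takes values in columns $\le0$. This proves the last assertion. ∎

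### 3.3. Long exact sequence

We write $\mathcal H^i$ for cohomology. The exact sequence of the cone gives the following.

**Corollary 3.3.** *For every $k$-linear functor $F$ from $\mathcal{C}ob$ to $k$-modules, there is a long exact sequence*
$$\cdots\to\mathcal H^{i-2}FC\xrightarrow{\ \Xi_*\ }\mathcal H^{i+2}FC\to\mathcal H^iF[\![G]\!]\to\mathcal H^{i-1}FC\to\cdots .$$

**Remark 3.4.** Suppose that $F$ is graded, with cobordisms acting in their Euler degree. Up to a common constant, the quantum grading shifts the summand of a state $\alpha$ by $|\alpha|$, and by a further $-3,-2,0,1$ in the four columns of $[\![G]\!]$. It is preserved by $\partial$, $d'$ and $\theta$, while the inclusions $\iota$ and $\eta$ of the two copies of $C$ shift it by $-4$ and $2$. So the sequence above splits by quantum degree, with the four displayed terms in degrees $j-2$, $j+4$, $j$, $j-2$.

**Remark 3.5.** If $G$ has further double points, they add components to $d$, and these still commute with $\Psi$. Taking $\pi d\eta=\varepsilon d\iota$ as the definition of $d_C$, the same proof gives $[\![G]\!]\simeq\operatorname{Cone}(\Xi)$ at any chosen double point. Only the count of the Euler degree uses that $d$ consists of saddles.

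## 4. Applications

We close with the two applications given in [Y].

### 4.1. Twist knots

Let $D(r)$ be the alternating twist knot diagram made of a horizontal row of $r$ negative crossings closed up by a clasp. The clasp is positive for even $r$ and negative for odd $r$. Thus $D(0)$ is an unknot and $D(1)$ is a trefoil. Put $m=-r-(-1)^r$. Let $E(r)$ be the sum of two copies of $S^1\xrightarrow{\omega}S^1$, one in degrees $m-2,m-1$ and one in degrees $m+1,m+2$.

**Proposition 4.1.** *For $r\ge1$, we have $[\![D(r+1)]\!]\simeq[\![D(r-1)]\!]\oplus E(r)$.*

Main Theorem 2 of [Y] follows by induction on $r$. The Reidemeister II step in the proof is an addition to Yoshida's argument, and it is where $r\geq1$ is used.

*Proof.* Turn the first crossing of the row of $D(r+1)$ into a double point, obtaining $G$ with $G_-=D(r+1)$. The two strands of the row run in opposite directions, so the unoriented smoothings run along the row. Call a state *flat* if it smooths the whole row in this way. There are four flat states, and the crux states are the lowest three of them.

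The lowest flat state $\alpha$ has degree $m-1$. The manifold $H_\alpha$ consists of the upper circle $U$, the lower circle $L$, and a circle $O$ inside the clasp. The two saddles of the clasp merge $O$ with $U$ and with $L$. Hence $C$ is the complex $L\otimes O\to L\oplus L$ with components $\pm\widetilde\mu$ and $\pm\mu$. Cancelling $\widetilde\mu$ by the second splitting leaves $S^1\xrightarrow{\omega}S^1$ in degrees $m-1,m$. Since $\Xi$ raises the degree by four, it vanishes, and
$$[\![G]\!]\simeq C[-2]\oplus C[1]\simeq E(r)[-1].$$

A Reidemeister II move turns $G_+$ into $D(r-1)$. As $[\![G]\!]=\operatorname{Cone}(\widehat\Phi)$, it remains to show that the inclusion $[\![G_+]\!]\to[\![G]\!]$ is null-homotopic.

We precompose it with the homotopy equivalence $[\![D(r-1)]\!]\to[\![G_+]\!]$ of [BN1, §4.3], which has two components. One is, up to sign, the identity onto the smoothings in which both crossings of the move are smoothed along the row. The other lands in the smoothings in which neither is, and these lie in column $0$.

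The resulting map to $C[-2]$ is zero, because $[\![D(r-1)]\!]$ starts in degree $m$. By Theorem 3.2, the map to $C[1]$ is $\pm\pi$ on flat states and zero on the others. So it factors through the quotient complex $P$ formed by the four flat states.

The complex $P$ is the square of the two merges. Cancelling them in turn by the first splitting shows that $\widetilde\Delta_U\widetilde\Delta_L:O\to O\otimes L\otimes U$ defines a homotopy equivalence $O\to P$. Here the subscript names the circle split off from $O$. On $O\otimes L$, expanding the definitions gives
$$\pi\widetilde\Delta_U=\Delta\mu-\omega_O-\omega_L=-\Delta\mu ,$$
where $\omega_O$ and $\omega_L$ are handles on the two circles. The last equality is (4Tu) with two disks on each sheet. Since $\mu\widetilde\Delta_L=0$, the composite $O\to P\to C[1]$ vanishes. Hence $P\to C[1]$ is null-homotopic, as required. ∎

### 4.2. Reducible crossings

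**Corollary 4.2** (Main Theorem 3 of [Y]). *At a reducible crossing, $\widehat\Phi$ is a chain homotopy equivalence.*

*Proof.* Replace the crossing by a double point. The left and right ends belong to separate parts of the diagram, so no state is crux and $C=0$. By Theorem 3.2, $\operatorname{Cone}(\widehat\Phi)$ is contractible. ∎
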